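\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}

\title{A short proof of relative equidistribution for Ito's natural extension of the Farey tent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dajani, Kraaikamp and Sanderson (\cite{DKS2025}) derive a range of metrical results on continued fraction convergents and mediants from one theorem: for almost every $x$, the orbit of $(x,1)$ under Ito's natural extension of the Farey tent map is relatively equidistributed. We prove this theorem by counting binary words. The only ergodic input is that almost every number is continued fraction normal, and the normal numbers turn out to be exactly those for which the conclusion holds. Our test sets are the continuity sets bounded away from the origin. The original statement admits more test sets, and we show that it is false in that generality.
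\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Planar natural extensions have long been a basic tool in the metric theory of continued fractions. The extension of the Gauss map (\cite{N1981}) underlies the proof of the Doeblin--Lenstra conjecture by Bosma, Jager and Wiedijk (\cite{BJW1983}), and Jager (\cite{J1986}) showed that, for almost every $x$, the orbit attached to $x$ is equidistributed. To treat mediants along with convergents, Ito (\cite{I1989}) constructed a natural extension $\F$ of the Farey tent map. It acts on $\Omega=[0,1]^2$ and preserves an infinite measure $\bar\mu$. Brown and Yin (\cite{BY1996}) studied it by means of the Ratio Ergodic Theorem.

Dajani, Kraaikamp and Sanderson (\cite{DKS2025}) built a general theory on this map, in which each subregion of $\Omega$ selects a subsequence of the convergents and mediants of $x$. Their central result, Theorem 4.8, says that for almost every $x$ the points $(x_k,y_k)=\F^k(x,1)$ satisfy
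\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\sum_{k=0}^{n-1}\mathbf{1}_S(x_k,y_k)}{\sum_{k=0}^{n-1}\mathbf{1}_R(x_k,y_k)}=\frac{\bar\mu(S)}{\bar\mu(R)}
\end{equation}
simultaneously for all suitable $S,R\subset\Omega$. Their limiting distributions of approximation coefficients and their generalisation of L\'evy's Theorem both follow from it.

The class of suitable sets needs care. In \cite{DKS2025}, $R$ is any set of finite positive measure with null boundary, and $S$ is either such a set or any null set. In this generality the statement is false (Examples \ref{eg_null} and \ref{eg_comb}), and the authors have reported an error in the statement and proof in a corrigendum (\cite{DKS2026}).\footnote{The full text of the corrigendum was not available to us. Our formulation and examples do not depend on it, and we claim no priority for the correction.} We prove (\ref{ratio}) for all sets which have null boundary and are bounded away from the origin, the one point at which $\bar\mu$ is not locally finite. This includes every region whose limiting distribution is computed in \S5.1 of \cite{DKS2025}. For the remaining sets of finite measure and null boundary we give an exact criterion.

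The argument of \cite{DKS2025} starts from the ergodicity and conservativity of $\F$ and the Ratio Ergodic Theorem. These give no direct information about the null line $y=1$. One therefore selects auxiliary generic points $(x,z)$, shows that their orbits approach that of $(x,1)$, and surrounds the test sets by approximants whose margins absorb the difference. The proof below needs none of these steps. The digits near position $k$ in the binary itinerary of $x$ confine $(x_k,y_k)$ to a small rectangle, so it is enough to count words in that itinerary. A word beginning with $1$ is counted by the Gauss map, and a leading $0$ is removed by one subtraction. Thus Birkhoff's theorem for the one-dimensional Gauss map is all the ergodic theory required, and the exceptional set can be identified: it consists of the numbers which are not continued fraction normal.

Several ingredients are borrowed. The map $\F$, its invariant density and its symbolic description come from \cite{I1989,BY1996}. Passing from a shift to its two-sided extension by counting blocks is a standard device of symbolic dynamics. Continued fraction normality is studied alongside natural extensions by Kraaikamp and Nakada (\cite{KN2000}) and, using Farey maps, by Dajani, Kraaikamp, Nakada and Natsui (\cite{DKNN2024}). Our contribution is to reduce (\ref{ratio}) directly to normality, in particular through Lemma \ref{words}.

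In \S\ref{background} we fix notation for the Gauss map (\S\ref{gauss}) and the Farey tent map (\S\ref{farey}). Section \ref{extension} contains the whole proof: two lemmas (\S\ref{words_rectangles}) and an approximation by rectangles (\S\ref{equidistribution}). In \S\ref{metrical} we deduce the results of \cite{DKS2025} on approximation coefficients (\S\ref{coefficients}) and on L\'evy's constant (\S\ref{levy_section}). An appendix (\S\ref{appendix}), on which nothing earlier depends, examines the hypotheses on the test sets.

\section{Background and notation}\label{background}

\subsection{The Gauss map}\label{gauss}

Throughout, $x=[0;a_1,a_2,\dots]$ is an irrational number in $(0,1)$, and `almost every' refers to Lebesgue measure. The \emph{Gauss map} $G(x):=1/x-\lfloor 1/x\rfloor$ preserves the probability measure $d\nu_G=dx/((1+x)\log 2)$ and is ergodic for it (see, e.g., \cite{DK2002}). We call $x$ \emph{(continued fraction) normal} if
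\[
\lim_{j\to\infty}\frac1j\#\{1\le i\le j\mid G^i(x)\in I\}=\nu_G(I)\quad\text{for every interval } I\subset[0,1].
\]
It suffices to check intervals with rational endpoints, so by Birkhoff's Ergodic Theorem almost every $x$ is normal.

\subsection{The Farey tent map}\label{farey}

The maps
\[
A_0(t):=\frac{t}{1+t}\quad\text{and}\quad A_1(t):=\frac1{1+t}
\]
send $[0,1]$ bijectively onto $[0,1/2]$ and $[1/2,1]$, respectively. Put $\varepsilon(t):=0$ for $t\le1/2$ and $\varepsilon(t):=1$ otherwise. The \emph{Farey tent map} is $F(t):=A_{\varepsilon(t)}^{-1}(t)$. For $k\ge0$ write
\[
x_k:=F^k(x),\qquad \varepsilon_{k+1}:=\varepsilon(x_k),\qquad\text{so that}\quad x_k=A_{\varepsilon_{k+1}}(x_{k+1}).
\]
On $(0,1/2)$ the map $F$ lowers $1/t$ by one, and on $(1/2,1)$ it agrees with $G$. Hence
\begin{equation}\label{itinerary}
\varepsilon_1\varepsilon_2\cdots=0^{a_1-1}1\,0^{a_2-1}1\cdots\qquad\text{and}\qquad x_{a_1+\dots+a_i}=G^i(x).
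\end{equation}
Let $j_n$ be the number of ones among $\varepsilon_1,\dots,\varepsilon_n$; note that $j_n\to\infty$.

To a binary word $w=w_1\cdots w_\ell$ we attach the closed interval
\[
I_w:=A_{w_1}\circ\dots\circ A_{w_\ell}([0,1]),
\]
with $I_w=[0,1]$ if $w$ is empty. For fixed $\ell$ these intervals tile $[0,1]$ and have rational endpoints, and only $I_{0\cdots0}$ contains $0$. Therefore $x_k\in I_w$ if and only if $\varepsilon_{k+1}\cdots\varepsilon_{k+\ell}=w$. Moreover, $I_w$ has length at most $1/(\ell+1)$. This follows by induction, since $A_0$ and $A_1$ send an interval $[s,t]$ of length $d$ to one of length $d/((1+s)(1+t))\le d/(1+d)$.

Finally, let $d\mu:=dt/t$. For an interval $I\subset[0,1]$, a change of variables gives
\begin{equation}\label{mu_rules}
\mu(A_1(I))=\int_I\frac{dt}{1+t}=\nu_G(I)\log2,\qquad
\mu(A_0(I))+\mu(A_1(I))=\int_I\left(\frac1{t(1+t)}+\frac1{1+t}\right)dt=\mu(I).
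\end{equation}

\section{Ito's natural extension and its orbits}\label{extension}

Ito's map and measure on $\Omega:=[0,1]^2$ are
\[
\F(x,y):=\big(F(x),A_{\varepsilon(x)}(y)\big)\qquad\text{and}\qquad d\bar\mu:=\frac{dx\,dy}{(x+y-xy)^2}.
\]
For $y\in[0,1]$ we write $(x_k,y_k):=\F^k(x,y)$, so that $y_{k+1}=A_{\varepsilon_{k+1}}(y_k)$.

\subsection{Words and rectangles}\label{words_rectangles}

Let $C_n(w):=\#\{0\le k<n\mid x_k\in I_w\}$. This is the number of occurrences of $w$ in $\varepsilon_1\varepsilon_2\cdots$ which start in one of the first $n$ positions.

\begin{lem}\label{words}
If $x$ is normal and the word $w$ contains a $1$, then
\[
\lim_{n\to\infty}\frac{C_n(w)}{j_n}=\frac{\mu(I_w)}{\log2}.
\]
\end{lem}

\begin{proof}
For any interval $I$, we have $x_k\in A_1(I)$ exactly when $\varepsilon_{k+1}=1$ and $x_{k+1}\in I$. By (\ref{itinerary}), then,
\begin{equation}\label{gauss_count}
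\#\{0\le k<n\mid x_k\in A_1(I)\}=\#\{1\le i\le j_n\mid G^i(x)\in I\}.
\end{equation}
With $I=I_v$, normality and (\ref{mu_rules}) give the claim for every word $w=1v$.

The other words are handled by induction on the length. If $w=0v$, then $v$ contains a $1$, so the claim holds for $v$ and for $1v$, with finite limits. Every occurrence of $v$, except possibly one in the first position, is preceded by $0$ or $1$. Thus
\[
C_n(0v)=C_n(v)-C_n(1v)+O(1),\qquad\text{while}\qquad \mu(I_{0v})=\mu(I_v)-\mu(I_{1v})
\]
by (\ref{mu_rules}). The claim for $0v$ follows.
\end{proof}

To a word $w$ of even length $2\ell$ we attach the closed rectangle
\[
B_w:=I_{w_{\ell+1}\cdots w_{2\ell}}\times I_{w_\ell\cdots w_1}.
\]
For fixed $\ell$ these rectangles tile $\Omega$ and have diameter at most $\sqrt2/(\ell+1)$, and only $B_{0\cdots0}$ contains the origin. Since $y_k=A_{\varepsilon_k}\circ\dots\circ A_{\varepsilon_{k-\ell+1}}(y_{k-\ell})$, we have for all $k\ge\ell$ and every starting value $y$ that
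\begin{equation}\label{window}
\varepsilon_{k-\ell+1}\cdots\varepsilon_{k+\ell}=w\quad\text{implies}\quad (x_k,y_k)\in B_w.
\end{equation}

\begin{lem}\label{rectangles}
For every word $w$ of even length, $\bar\mu(B_w)=\mu(I_w)$.
\end{lem}

\begin{proof}
For intervals $I,J\subset[0,1]$ and $\varepsilon\in\{0,1\}$,
\[
\bar\mu(A_\varepsilon(I)\times J)=\bar\mu(I\times A_\varepsilon(J)).
\]
Indeed, substitution turns each side into the integral over $I\times J$ of $(x+y)^{-2}$ if $\varepsilon=0$, and of $(1+xy)^{-2}$ if $\varepsilon=1$. Moving the letters $w_1,\dots,w_\ell$ across one at a time gives $\bar\mu(I_w\times[0,1])=\bar\mu(B_w)$. The left-hand side equals $\mu(I_w)$ because $\int_0^1(x+y-xy)^{-2}\,dy=1/x$.
\end{proof}

\subsection{The relative equidistribution of orbits}\label{equidistribution}

\begin{defn}
A set $S\subset\Omega$ is \emph{tame} if $\bar\mu(\partial S)=0$ and the closure of $S$ does not contain the origin.
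\end{defn}

Tame sets are measurable and have finite measure, possibly zero. Write
\[
T_n(S):=\sum_{k=0}^{n-1}\mathbf{1}_S(x_k,y_k).
\]
The following is Theorem 4.8 of \cite{DKS2025} for tame sets, with an arbitrary starting value $y$ and with the exceptional set determined.

\begin{thm}\label{main}
Let $x\in(0,1)$ be irrational and $y\in[0,1]$. If $x$ is normal, then
\begin{equation}\label{frequency}
\lim_{n\to\infty}\frac{T_n(S)}{j_n}=\frac{\bar\mu(S)}{\log2}\quad\text{for every tame } S.
\end{equation}
Moreover, $x$ is normal if and only if (\ref{ratio}) holds for all tame $S,R$ with $\bar\mu(R)>0$. In particular, for almost every $x$ the orbit of $(x,1)$ satisfies (\ref{ratio}) for all such $S$ and $R$ simultaneously.
\end{thm}

\begin{proof}
Let $x$ be normal and $S$ tame, and take $\ell$ so large that the rectangle of the zero word of length $2\ell$ misses $S$. Among the words of length $2\ell$, let $W^-$ consist of those with $B_w\subset S$, and $W^+$ of those with $B_w\cap S\neq\varnothing$. By (\ref{window}), for $n\ge\ell$,
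\[
\sum_{w\in W^-}C_{n-\ell}(w)\ \le\ T_n(S)\ \le\ \ell+\sum_{w\in W^+}C_{n-\ell}(w).
\]
The sums are finite, each word in them contains a $1$, and $|C_n(w)-C_{n-\ell}(w)|\le\ell$. By Lemmas \ref{words} and \ref{rectangles}, every limit point of $T_n(S)\log2/j_n$ therefore lies between
\[
\sum_{w\in W^-}\bar\mu(B_w)\quad\text{and}\quad\sum_{w\in W^+}\bar\mu(B_w),
\]
as does $\bar\mu(S)$. A rectangle counted in the second sum but not in the first meets $\partial S$. So the sums differ by at most the measure of the closed $\sqrt2/(\ell+1)$-neighbourhood of $\partial S$. Since $\partial S$ is compact and misses the origin, this measure is finite for large $\ell$ and decreases to $\bar\mu(\partial S)=0$ as $\ell\to\infty$. This proves (\ref{frequency}). Applying it to $S$ and to $R$ and dividing gives (\ref{ratio}).

Conversely, for an interval $I$ take $S=A_1(I)\times[0,1]$ and $R=[1/2,1]\times[0,1]$. By (\ref{gauss_count}) and (\ref{mu_rules}), equation (\ref{ratio}) then says that $\#\{1\le i\le j_n\mid G^i(x)\in I\}/j_n\to\nu_G(I)$. As $j_n$ runs through all positive integers, $x$ is normal.
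\end{proof}

From now on $y=1$. Let $x$ be normal and let $R$ be tame with $\bar\mu(R)>0$. By (\ref{frequency}) the orbit enters $R$ infinitely often. Put $N_0:=0$, let $N_1<N_2<\cdots$ be the positive times at which it does so, and write $(x_n^R,y_n^R):=(x_{N_n},y_{N_n})$ for the induced orbit. We obtain the counterpart of Corollary 4.9 of \cite{DKS2025}:

\begin{cor}\label{induced}
Let $x$ be normal, $R$ tame with $\bar\mu(R)>0$, and $S\subset R$ with $\bar\mu(\partial S)=0$. Then
\[
\lim_{n\to\infty}\frac{j_{N_n}}{n}=\frac{\log2}{\bar\mu(R)}\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\mathbf{1}_S(x_k^R,y_k^R)=\frac{\bar\mu(S)}{\bar\mu(R)}.
\]
\end{cor}

\begin{proof}
We have $T_{N_n}(R)=n+O(1)$, and the sum equals $T_{N_n}(S)$. Apply (\ref{frequency}) to $R$ and $S$.
\end{proof}

\section{Metrical results}\label{metrical}

The deductions in this section follow \S5 of \cite{DKS2025}; we include them for completeness. Let $p_j/q_j$ be the convergents of $x$, starting from $p_{-1}/q_{-1}=1/0$ and $p_0/q_0=0/1$. Write $n=a_1+\dots+a_j+\lambda$ with $0\le\lambda<a_{j+1}$, so that $j=j_n$, and set
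\[
u_n:=\lambda p_j+p_{j-1},\qquad s_n:=\lambda q_j+q_{j-1}.
\]
The fractions $u_n/s_n$ list all convergents and mediants of $x$, and $R$ selects the subsequence $u_n^R/s_n^R:=u_{N_n}/s_{N_n}$. We have
\begin{equation}\label{coordinates}
\frac1{x_n}=\frac1{G^j(x)}-\lambda\qquad\text{and}\qquad\frac1{y_n}=1+\frac{s_n}{q_j}=\lambda+1+\frac{q_{j-1}}{q_j}.
\end{equation}
The first formula is clear from \S\ref{farey}. The second follows by induction: $A_0$ raises $1/y$ by one, while at $\lambda=a_{j+1}-1$ we have $y_n=q_j/q_{j+1}$ and $1/y_{n+1}=1+y_n$. Inserting the first formula in the standard identity $x=(p_j+p_{j-1}G^j(x))/(q_j+q_{j-1}G^j(x))$ gives $x=(u_nx_n+p_j)/(s_nx_n+q_j)$. Since $|s_np_j-u_nq_j|=1$, it follows that
\begin{equation}\label{error}
|s_nx-u_n|=\frac1{s_nx_n+q_j}.
\end{equation}

\subsection{Limiting distributions of approximation coefficients}\label{coefficients}

By (\ref{coordinates}) and (\ref{error}), the \emph{approximation coefficient} $\Theta_n(x):=s_n|s_nx-u_n|$ equals $h(x_n,y_n)$, where
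\[
h(x,y):=\frac{1-y}{x+y-xy}.
\]
Put $\Theta_n^R(x):=\Theta_{N_n}(x)$.

\begin{cor}[cf.\ Theorem 5.2 of \cite{DKS2025}]\label{distribution}
For every normal $x$, every tame $R$ with $\bar\mu(R)>0$ and every $z\ge0$,
\[
\lim_{n\to\infty}\frac1n\#\{0\le k<n\mid\Theta_k^R(x)\le z\}=\frac{\bar\mu(R\cap\{h\le z\})}{\bar\mu(R)}.
\]
\end{cor}

\begin{proof}
The function $h$ is continuous away from the origin and strictly decreasing in $y$. Hence its level sets are null, and $S=R\cap\{h\le z\}$ has null boundary. Apply Corollary \ref{induced}.
\end{proof}

The regions used in \S5.1 of \cite{DKS2025} are of two kinds. Some are finite Boolean combinations of the strips $V_k:=(\frac1{k+1},\frac1k]\times[0,1]$ and $H_k:=[0,1]\times(\frac1{k+1},\frac1k]$, contained in a finite union of these strips. The others are the sets $\{h\le z_0\}$, which are bounded away from the origin because $h$ tends to infinity there. All are tame, so the distributions computed there hold for every normal $x$.

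\subsection{A L\'evy-type theorem}\label{levy_section}

L\'evy (\cite{L1936}) proved that for almost every $x$,
\begin{equation}\label{levy}
\lim_{j\to\infty}\frac1j\log q_j=\frac{\pi^2}{12\log2}.
\end{equation}

\begin{cor}[cf.\ \S5.4 of \cite{DKS2025}]\label{levy_cor}
Let $x$ be normal and satisfy (\ref{levy}), as almost every $x$ does. Then for every tame $R$ with $\bar\mu(R)>0$,
\[
\lim_{n\to\infty}\frac1n\log s_n^R=\frac{\pi^2}{12\bar\mu(R)}\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\log\left|x-\frac{u_n^R}{s_n^R}\right|=-\frac{\pi^2}{6\bar\mu(R)}.
\]
\end{cor}

\begin{proof}
Let $j=j_{N_n}$. Both $s_n^R$ and $s_n^Rx_n^R+q_j$ lie in $[q_{j-1},q_{j+1}]$. By (\ref{levy}) and Corollary \ref{induced}, the logarithm of each is asymptotic to $n\pi^2/(12\bar\mu(R))$. By (\ref{error}), their product is the reciprocal of $|x-u_n^R/s_n^R|$.
\end{proof}

\section{Appendix: Test sets which are not tame}\label{appendix}

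We first show that neither condition in the definition of a tame set can be dropped from Theorem \ref{main}. Note that $H_1$ is tame with $\bar\mu(H_1)=\log2$, so $T_n(H_1)\sim j_n$ for normal $x$.

\begin{eg}\label{eg_null}
Let $S$ consist of the points of $H_1$ with rational second coordinate. It is null and bounded away from the origin. But every $y_k$ is rational, so $T_n(S)=T_n(H_1)$ for all $x$ and $n$. Thus (\ref{ratio}) fails for general null sets.
\end{eg}

\begin{eg}\label{eg_comb}
With $p/q$ in lowest terms and $q\ge1$, let
\[
Z:=\{(t,p/q)\in\Omega\mid t\log q\le1\}\qquad\text{and}\qquad S:=H_1\cup Z.
\]
A sequence in $Z$ whose first coordinates have a positive limit has bounded denominators. So the closure of $Z$ lies in the null set $Z\cup(\{0\}\times[0,1])$. Consequently $\bar\mu(S)=\log2$ and $\bar\mu(\partial S)=0$, and $S$ is a proper inducible subregion in the sense of \cite{DKS2025}. Nevertheless, $T_n(S)/T_n(H_1)$ is unbounded for almost every $x$.

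Indeed, let $n=a_1+\dots+a_j+\lambda$ as in \S\ref{metrical}. By (\ref{coordinates}), $x_n<1/(a_{j+1}-\lambda)$ and $y_n$ has denominator at most $q_{j+1}$. Hence $(x_n,y_n)\in Z$ whenever $a_{j+1}-\lambda\ge\log q_{j+1}$. At the time $m=a_1+\dots+a_{j+1}$ we therefore have
\[
T_m(S)\ge a_{j+1}-\log q_{j+1}\qquad\text{and}\qquad j_m=j+1.
\]
For almost every $x$, (\ref{levy}) gives $\log q_j=O(j)$. By the Borel--Bernstein Theorem (Theorem 30 of \cite{K1997}), almost every $x$ also has $a_j\ge j\log j$ infinitely often, since $\sum1/(j\log j)$ diverges. The claim follows.
\end{eg}

As this set $S$ does not depend on $x$, the original statement cannot be repaired by letting the exceptional set depend on the regions. The only obstruction, however, is an excess of visits near the origin. Let $Q_M:=[0,1/M]^2$.

\begin{prop}\label{criterion}
Let $S\subset\Omega$ satisfy $\bar\mu(\partial S)=0$ and $\bar\mu(S)<\infty$.
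\begin{enumerate}
\item[(i)] For normal $x$, we have $T_n(S)/j_n\to\bar\mu(S)/\log2$ if and only if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac{T_n(S\cap Q_M)}{j_n}=0.
\]
\item[(ii)] Let $\varphi(a)$ be the number of $\lambda\in\{0,\dots,a-1\}$ for which $S$ meets the closure of $V_{a-\lambda}\cap H_{\lambda+1}$. If $\sum_{a\ge1}\varphi(a)/a^2<\infty$, then the condition in (i) holds for almost every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $S\setminus Q_M$ is tame, so $T_n(S\setminus Q_M)/j_n\to\bar\mu(S\setminus Q_M)/\log2$ by Theorem \ref{main}. Since $\bar\mu(S\cap Q_M)\to0$ as $M\to\infty$, this gives (i).

By (\ref{coordinates}), the point $(x_n,y_n)$ lies in the closure of $V_{a_{j+1}-\lambda}\cap H_{\lambda+1}$, and for integers $M$ it can lie in $Q_M$ only if $a_{j+1}\ge M$. Hence
\[
T_n(S\cap Q_M)\le\sum_{j=0}^{j_n}\varphi(a_{j+1})\mathbf{1}_{\{a_{j+1}\ge M\}}.
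\]
As $\nu_G(\{a_1=a\})=O(a^{-2})$, Birkhoff's theorem shows that, for almost every $x$ and all $M$, the upper limit in (i) is $O\big(\sum_{a\ge M}\varphi(a)/a^2\big)$. This proves (ii).
\end{proof}

\begin{remark}
The cusp $\{(x,y)\in\Omega\mid y\le x^2\}$ has finite measure and null boundary, and it satisfies $\varphi(a)\le\sqrt{a+1}$. It may therefore serve as $S$ or $R$ in (\ref{ratio}) for almost every $x$, although it is not tame.
\end{remark}

\end{document}
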